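\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\x{{\bar X}}
\newcommand\rx{{\R[\x]}}
\newcommand\p{\mathfrak p}
\newcommand\LL{\mathcal L}
\newcommand\ep\varepsilon
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Exact global optimization of polynomials]
{Exact global optimization of polynomials using an irreducible critical curve
and sums of squares of linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{global optimization, polynomial, sum of squares, degree bound,
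moment relaxation, semidefinite programming}
\subjclass{Primary 90C23, 13J30; Secondary 14H05, 14P10, 90C22}

\begin{abstract}
To every real polynomial $f$ of degree $d$ in $n$ variables we attach an
explicit curve in $(n+1)$-space which is irreducible whatever $f$ is. We prove
that $f\ge0$ on $\R^n$ if and only if $f$ is, on this curve, a quotient of two
sums of squares of degree $O(nd)$. Hence one moment relaxation of order $O(nd)$,
in the form of a generalized eigenvalue problem, yields the exact infimum of
every polynomial. The infimum need not be attained or finite, and nothing is
assumed about singularities. The relaxation is backward stable, with a working
precision that is polynomial in its size.

The method extends to systems of strict inequalities. With a Jacobian determinant
as a fixed denominator, it also turns every polynomial optimization problem with
$m$ arbitrary constraints into a single semidefinite program of order
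$O((n+m)d)$ with the same optimal value.
\end{abstract}

\maketitle

\section{Introduction}

We write $\x=(X_1,\dots,X_n)$ with $n\ge1$, and $T$ is one further variable.
The total degree in $\x$ is denoted by $\deg_\x$, and
$\partial_i:=\partial/\partial X_i$.

\subsection{The problem}

Let $f\in\rx$ have degree $d$. We want to determine
$$f^*:=\inf\{f(x)\mid x\in\R^n\}\in\R\cup\{-\infty\}$$
by semidefinite programming (SDP). The usual way is to certify lower bounds by
identities involving sums of squares. Such a method should work for \emph{every}
$f$. It should be \emph{exact at a degree known in advance}, and this degree
should be small. Finally, an identity that holds only up to \emph{rounding
errors} should still prove something. To our knowledge, no earlier sums of
squares method is exact for all real polynomials at a degree polynomial in $n$
and $d$.

\subsection{Denominators (Artin; Lombardi, Perrucci and Roy \cite{lpr})}

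By Artin's solution of Hilbert's 17th problem, $f\ge0$ on $\R^n$ if and only if
\begin{equation}\label{artin}
\sigma_1f=\sigma_0
\end{equation}
for some sums of squares $\sigma_0,\sigma_1$, not both zero. This criterion is
universal, but the degree bound of \cite{lpr} is a tower of five exponentials.
Degrees linear in $n$ are needed already for quartics \cite{bgp}, and the general
Positivstellensatz needs exponential degrees \cite{gv}. On \emph{curves} the
situation is much better: Blekherman, Smith and Velasco \cite{bsv} obtained sharp
bounds in terms of the genus and the degree.

\subsection{``Gradient variety'' method (Nie, Demmel and Sturmfels \cite{nds})}

Here one writes $f-a$ as a sum of squares modulo
$(\partial_1f,\dots,\partial_nf)$. This requires $f^*$ to be attained, and so
does Nie's finitely convergent Jacobian relaxation \cite{nie}. Good degree bounds
are known when the complex critical set is finite \cite{hq,bkm}. For the
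relaxations of Lasserre \cite{las}, there are bounds on the exact order under
local optimality conditions, but they depend on quantitative parameters of the
instance \cite{qb}.

\subsection{``Gradient tentacle'' method (Schweighofer \cite{sch})}

Schweighofer enlarged the gradient variety to semialgebraic sets that also see
an unattained infimum. His relaxations converge to $f^*$ if $f$ is bounded below
and the tentacle is chosen suitably. Later variants use tangency varieties
\cite{hp} or polar curves \cite{gsz}. Three problems are left at the end of
\cite{sch}. The method gives wrong answers when $f$ is unbounded below. Its cost
is not under control. And small numerical errors can change the result a lot.
These problems are our starting point.

\subsection{Perturbation methods (Hanzon and Jibetean \cite{hj}, Jibetean and
Laurent \cite{jl})}

Adding a small multiple of a sum of high even powers of the $X_i$ makes $f$
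coercive and its critical set finite. With a numerical parameter, this gives
approximations of $f^*$. Bender, Kozhasov, Tsigaridas and Zhu \cite{bktz} use
perturbations to obtain certificates of nonnegativity for integer polynomials.
With an infinitesimal parameter, the device underlies the critical point method
of computer algebra \cite{bpr}, which computes $f^*$ in singly exponential time
but produces no sums of squares.

\subsection{The ``irreducible critical curve'' method}\label{ours}

We keep the parameter as a variable $T$, so that the critical points sweep out a
curve. Our main point is that the perturbation can be chosen so that this curve
is \emph{irreducible for every $f$}. Then a nonzero denominator cannot vanish on
the branch of global minimizers, and \eqref{artin} on the curve proves as much as
\eqref{artin} on $\R^n$.

Throughout the article, $e\ge5$ is an odd integer and
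$$\mu:=e^n,\qquad\delta:=n(e-1),\qquad\Delta:=\delta+e,\qquad
X_0:=0,\qquad X_{n+1}:=1.$$
For $f\in\rx$ of degree at most $e$, the curve is defined by
\begin{equation}\label{curve}
F_i:=\partial_if+T^2X_i^e-T(X_{i-1}+X_{i+1})\qquad(i=1,\dots,n).
\end{equation}
Call a monomial $\x^\alpha$ \emph{reduced} if all $\alpha_i<e$. For $m\ge1$, put
\begin{align*}
V_m&:=\operatorname{span}\{T^j\x^\alpha\mid\x^\alpha\text{ reduced},\
 2\Delta\le j<2(m+2)\Delta\},\\
W_m&:=\{p\in\R[T,\x]\mid\deg_\x p\le2\Delta,\ \deg_Tp\le4(m+2)\Delta\},\\
I_m&:=\operatorname{span}\{pF_i\mid p\in\R[T,\x],\ 1\le i\le n,\ pF_i\in W_m\}.
\end{align*}
The set of sums of squares of elements of a vector space $V$ is denoted by
$\Sigma V^2$.

\begin{theorem}\label{main}
For every $f\in\rx$ of degree at most $e$ and every $a\in\R$, the following are
equivalent.
\begin{enumerate}[(i)]
\item $f\ge a$ on $\R^n$.
\item There are $\sigma_0,\sigma_1\in\Sigma V_1^2$, not both zero, with
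$\sigma_1(f-a)-\sigma_0\in I_1$.
\item There is no linear form $L$ on $W_1$ with $L(I_1)=0$ such that $L(v^2)>0$
and $L((a-f)v^2)>0$ for all $v\in V_1\setminus\{0\}$.
\end{enumerate}
\end{theorem}

All polynomials here have total degree at most $14\Delta\le14(n+1)e$. The Gram
and moment matrices have size $4\Delta e^n$. As the $F_i$ do not depend on $a$,
the theorem says that for \emph{every} $f$ of degree at most $e$,
\begin{equation}\label{gevp}
f^*=\inf_L\ \max_{v\in V_1\setminus\{0\}}\frac{L(fv^2)}{L(v^2)},
\end{equation}
where $L$ runs over the linear forms on $W_1$ that vanish on $I_1$ and have a
positive definite moment matrix on $V_1$. This is a generalized eigenvalue
problem in the sense of \cite{be}. Its data depend affinely on the coefficients
of $f$ and contain no small parameter.

\subsection{Contents of the article}

Section \ref{curvesection} establishes the irreducibility of the curve. In
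Section \ref{certsection}, we prove Theorem \ref{main} in the more general form
of a Positivstellensatz for strict inequalities (Theorem \ref{strict}). Section
\ref{stabsection} shows that approximate certificates remain valid for a nearby
polynomial (Theorem \ref{stable}). In Section \ref{linearsection}, we fix the
denominator and obtain one linear SDP for an arbitrary constrained problem
(Theorem \ref{linear} and Corollary \ref{pop}). Section \ref{conclusion} lists
what remains open.

\section{The irreducible critical curve}\label{curvesection}

With a view to Section \ref{linearsection}, we work in slightly greater
generality. Let $G\in\R[T^{-1},\x]$ have degree at most $e$ in $\x$ and at most
$N\ge0$ in $T^{-1}$. Put $\nu:=N+2$ and
$$P:=\frac1{e+1}\sum_{i=1}^nX_i^{e+1},\qquad B:=\sum_{i=1}^nX_iX_{i+1},\qquad
\Phi:=G+T^2P-TB,$$
$$F_i:=T^N\partial_i\Phi\in\R[T,\x]\qquad(i=1,\dots,n).$$
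For $N=0$ and $G=f$, this is \eqref{curve}. Note that $\deg_TF_i\le\nu$ and
$\deg_\x(F_i-T^\nu X_i^e)<e$. We first check that the term $TB$ does not affect
the minimization.

\begin{lemma}\label{estimate}
For $0<t\le1$ and $x\in\R^n$, we have $t|B(x)|\le\frac12t^2P(x)+5n\sqrt t$.
\end{lemma}

\begin{proof}
We have $|B(x)|\le\frac12+\sum_ix_i^2$. If $|x_i|^{e-1}\ge2(e+1)/t$, then
$tx_i^2\le t^2x_i^{e+1}/(2(e+1))$. Otherwise $x_i^2\le4/\sqrt t$, since $e\ge5$.
\end{proof}

As $e+1$ is even and exceeds $\deg_\x G$, the function $\Phi(t,\cdot)$ is
coercive for each $t>0$.

\begin{lemma}\label{division}
Let $p\in\R[T,\x]$ with $\deg_\x p\le k$. Then $T^{\nu k}p=\sum_ip_iF_i+r$, where
$r$ is an $\R[T]$-linear combination of reduced monomials,
$\deg_\x(p_iF_i)\le k$ and $\deg_T(p_iF_i)\le\deg_Tp+\nu k$.
\end{lemma}

\begin{proof}
Use induction on $k$, the case $k=0$ being trivial. Write the sum of the
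nonreduced terms of $\x$-degree $k$ in $p$ as $\sum_iq_iX_i^e$. Then
$T^\nu p-\sum_iq_iF_i$ has $T$-degree at most $\deg_Tp+\nu$, and its nonreduced
terms have $\x$-degree less than $k$.
\end{proof}

We now come to the purpose of $B$. It chains the variables together so that the
curve is totally ramified over $T=\infty$, as in Eisenstein's criterion. Put
$$\omega_i:=e^{i-1}+e^i+\dots+e^{n-1}\quad(1\le i\le n),\qquad\omega_{n+1}:=0.$$

\begin{proposition}\label{irreducible}
There are unique $Y_1,\dots,Y_n\in1+S\,\R[[S]]$ such that
\begin{equation}\label{branch}
T=S^{-\mu},\qquad X_i=S^{\omega_i}Y_i\qquad(1\le i\le n)
\end{equation}
solves $F_1=\dots=F_n=0$. Under this substitution, the monomials $T^j\x^\alpha$
with $\x^\alpha$ reduced have pairwise distinct orders in $S$. The algebra
$$K:=\R(T)[\x]/(F_1,\dots,F_n)$$
is a field, and the $\mu$ reduced monomials form a basis of $K$ over $\R(T)$.
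\end{proposition}

\begin{proof}
We have $e\omega_i=\omega_{i+1}+\mu$ and $\mu>\omega_1>\dots>\omega_{n+1}$. With
$Y_{n+1}:=1$, the equation $F_i=0$ therefore becomes
\begin{equation}\label{hensel}
Y_i^e=Y_{i+1}+S^{\omega_{i-1}-\omega_{i+1}}Y_{i-1}
-S^{\mu-\omega_{i+1}}\partial_iG,
\end{equation}
where the middle term on the right is absent for $i=1$. Here $\partial_iG$ is a
polynomial in $S,Y_1,\dots,Y_n$. Modulo $S$, the system reads $Y_i^e=Y_{i+1}$.
Its Jacobian matrix at $(1,\dots,1)$ is triangular with diagonal entries $e$.
Hensel's lemma gives the $Y_i$.

The order of $T^j\x^\alpha$ is $-\mu j+\sum_i\alpha_i\omega_i$. Let
$\x^\alpha\ne\x^\beta$ be reduced, and let $i$ be minimal with
$\alpha_i\ne\beta_i$. Then
$$\sum_l(\alpha_l-\beta_l)\omega_l\equiv(\alpha_i-\beta_i)e^{i-1}\not\equiv0
\pmod{e^i}.$$
So the orders of the reduced monomials represent each class modulo $\mu$ exactly
once. This gives the second claim. It also shows that the reduced monomials have
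$\R(T)$-linearly independent images under the homomorphism $K\to\R((S))$. They
span $K$ by Lemma \ref{division}. Hence they form a basis and the homomorphism is
injective. Thus $K$ is a finite-dimensional domain over $\R(T)$, and so a field.
\end{proof}

We use the standard language of function fields in one variable \cite{sti}. A
place $\p$ of $K/\R$ is \emph{real} if its residue field is $\R$. For a divisor
$D$, let $\LL(D):=\{w\in K^\times\mid\dv w+D\ge0\}\cup\{0\}$. Let $D_0$ and
$D_\infty$ be the zero and pole divisors of $T$, both of degree $\mu$. By
Proposition \ref{irreducible}, $D_\infty=\mu\p_\infty$ for a single real place
$\p_\infty$, whose valuation is the order in $S$.

\begin{lemma}\label{poles}
We have $X_1,\dots,X_n\in\LL(\nu D_0)$.
\end{lemma}

\begin{proof}
The $X_i$ vanish at $\p_\infty$. Let $\operatorname{ord}$ be the valuation of
another place, so that $\operatorname{ord}T\ge0$. Choose $i$ with
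$\operatorname{ord}X_i$ minimal, and suppose that this value is negative. The
equation $F_i=0$ gives
$\nu\operatorname{ord}T+e\operatorname{ord}X_i\ge(e-1)\operatorname{ord}X_i$.
\end{proof}

\section{The sums of squares certificate}\label{certsection}

The following proposition produces real points from a positive functional. Its
proof combines Sylvester's apolarity with Hermite's method of counting real roots
by signatures. For $m=1$, it is a dual form of a degree bound of the kind proved
in \cite{bsv} by other means.

\begin{proposition}\label{realpoints}
Let $D,E$ be divisors of $K$ with $\dim\LL(D)<\dim\LL(D+E)$. Let $m\ge1$ and
$g_0=1,g_1,\dots,g_m\in\LL(E)$. Let $V\subseteq\LL(D)$ be a subspace and put
$\gamma:=\deg(D+E)-\dim V$. Suppose that $\lambda$ is a linear form on
$\LL(2D+E)$ with
$$\lambda(g_jv^2)>0\qquad\text{for all $v\in V\setminus\{0\}$ and $j=0,\dots,m$.}$$
Then there is a set of at least $\dim V-(m+1)\gamma$ real places such that all
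$g_j$ are positive at each place of this set outside the support of $E$.
\end{proposition}

\begin{proof}
By the dimension hypothesis, there is $w\in\LL(D+E)\setminus\{0\}$ with
$\lambda(w\LL(D))=0$. The divisor
$$Z:=\dv w+D+E=\sum_\p\ell_\p\p$$
is effective of degree $\dim V+\gamma$. Let $O_\p$ be the valuation ring of $\p$
and $\pi$ a uniformizer. For a divisor $H$ with coefficient $H_\p$ at $\p$, put
$$M_\p(H):=\pi^{-H_\p}O_\p/\pi^{\ell_\p-H_\p}O_\p,\qquad
M(H):=\bigoplus_\p M_\p(H).$$
Then $\dim M(H)=\deg Z$. The kernel of $\LL(2D+E)\to M(2D+E)$ is
$\LL(2D+E-Z)=w\LL(D)$. Hence $\lambda$ is induced by a linear form on $M(2D+E)$,
which we call $\lambda$ again.

Consider the quadratic forms $q_j(u):=\lambda(g_ju^2)$ on $M(D)$. The summands
$M_\p(D)$ are orthogonal for each $q_j$. The space $V$ maps injectively onto a
subspace on which each $q_j$ is positive definite.

Call a place in the support of $Z$ \emph{simple} if it is real and $\ell_\p=1$.
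At any other place, the positive index of $q_j$ on $M_\p(D)$ is at most
$\frac23\dim M_\p(D)$. Indeed, if $\p$ is not real, then
$O_\p/\pi^{\ell_\p}O_\p$ contains a square root of $-1$, and multiplication by it
carries $q_j$ to $-q_j$. If $\p$ is real and $\ell_\p\ge2$, then $q_j$ vanishes
on $\pi^{\lceil\ell_\p/2\rceil}M_\p(D)$, which has dimension
$\lfloor\ell_\p/2\rfloor\ge\ell_\p/3$.

Let $b$ be the degree of the nonsimple part of $Z$. Let $b_j$ be the number of
simple places at which $q_j$ is not positive definite. Comparing positive indices
gives $\dim V\le\deg Z-b/3-b_j$, that is,
$$b/3+b_j\le\gamma\qquad(j=0,\dots,m).$$
Add these inequalities, taking the one for $j=0$ twice. Since $m+2\ge3$, we get
$b+b_0+\dots+b_m\le(m+2)\gamma$. So there are at least
$\deg Z-(m+2)\gamma=\dim V-(m+1)\gamma$ simple places at which all $q_j$ are
positive definite. If such a place $\p$ is outside the support of $E$, then
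$q_j=g_j(\p)q_0$ on $M_\p(D)$. Hence $g_j(\p)>0$.
\end{proof}

\begin{theorem}\label{strict}
Let $m\ge1$, let $g_1,\dots,g_m\in\rx$, and put $g_0:=1$ and $G:=-g_1\cdots g_m$.
Suppose that $G$ and all $g_j$ have degree at most $e$. Form the $F_i$ from $G$
with $N=0$, and define $I_m$ with these $F_i$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item The set $U:=\{x\in\R^n\mid g_1(x)>0,\dots,g_m(x)>0\}$ is empty.
\item There are $\sigma_0,\dots,\sigma_m\in\Sigma V_m^2$, not all zero, with
$\sum_{j=0}^m\sigma_jg_j\in I_m$.
\item There is no linear form $L$ on $W_m$ with $L(I_m)=0$ and $L(g_jv^2)>0$ for
all $v\in V_m\setminus\{0\}$ and $j=0,\dots,m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\implies$(i). Suppose $x_0\in U$. For $0<t\le1$, let $x_t$ minimize
$\Phi(t,\cdot)$ on the closure of $U$. On the boundary of $U$ we have $G=0$, and
hence $\Phi(t,\cdot)\ge-5n\sqrt t$ by Lemma \ref{estimate}. On the other hand,
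$\Phi(t,x_0)\to G(x_0)<0$ as $t\to0$. For all small $t>0$, it follows that
$x_t\in U$ and therefore $F_i(t,x_t)=0$ for all $i$.

Evaluating (ii) shows that all $\sigma_j$ vanish at these points $(t,x_t)$. So
some $v\in V_m\setminus\{0\}$ vanishes at all of them. But $v$ is invertible in
$K$ by Proposition \ref{irreducible}. Thus the ideal $(v,F_1,\dots,F_n)$ of
$\R[T,\x]$ contains a nonzero element of $\R[T]$, a contradiction.

(i)$\implies$(iii). Suppose that such an $L$ exists. Let $W'\subseteq W_m$ be the
span of all $g_jvv'$ with $v,v'\in V_m$. Every $p\in W'$ is divisible by
$T^{4\Delta}$. If $p$ is zero in $K$, apply Lemma \ref{division} to
$T^{-4\Delta}p$ with $k=2\Delta$ and $\nu=2$. The remainder vanishes by
Proposition \ref{irreducible}, so $p\in I_m$. Hence $L$ induces a linear form on
the image of $W'$ in $K$. Extend it to an $\R$-linear form $\lambda$ on $K$.

Put $E:=2eD_0$ and $D:=(2(m+2)\Delta-1)D_\infty-E$. By Lemma \ref{poles}, we have
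$g_j\in\LL(E)$ and $V_m\subseteq\LL(D)$. The space $\LL(D+E)$ contains both
$\LL(D)$ and $T^{-1}\LL(D)$, so it is strictly larger than $\LL(D)$. Moreover,
$$\dim V_m=2(m+1)\Delta\mu,\qquad\gamma=\deg(D+E)-\dim V_m=(2\Delta-1)\mu.$$
Proposition \ref{realpoints} yields at least $(m+1)\mu>\mu+1$ real places. One of
them, say $\p$, lies outside the supports of $D_0$ and $D_\infty$. Then
$(X_1(\p),\dots,X_n(\p))\in U$.

(iii)$\implies$(ii). As $L$ runs over the linear forms vanishing on $I_m$, the
tuples of quadratic forms $(v\mapsto L(g_jv^2))_{j=0}^m$ run over a linear space.
By (iii), this space misses the open convex cone of positive definite tuples.
By separation, it is orthogonal to a nonzero tuple of positive semidefinite
matrices. Take these as the Gram matrices of $\sigma_0,\dots,\sigma_m$. Then every
$L$ vanishing on $I_m$ vanishes on $\sum_j\sigma_jg_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
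Take $m=1$ and $g_1=a-f$ in Theorem \ref{strict}.
\end{proof}

\begin{example}
For $f=(1-X_1X_2)^2+X_2^2$, the gradient variety method returns $1$. For $n=1$
and $f=X_1$, the principal gradient tentacle returns $-1$. Both examples are from
\cite{sch}. With $e=5$, problem \eqref{gevp} has the correct values $0$ and
$-\infty$.
\end{example}

\begin{example}
The term $TB$ cannot be dropped. Without it, the curve of $f=X^4-X^2$ would be
$Xv=0$ with $v:=4X^2-2+T^2X^{e-1}$. Then $\sigma_1:=(T^{2\Delta}v)^2$ and
$\sigma_0:=0$ would satisfy condition (ii) of Theorem \ref{main} for $a=0$,
although $f^*<0$.
\end{example}

\section{Numerical stability}\label{stabsection}

The infimum $f^*$ is a discontinuous function of the coefficients of $f$. What
one can ask of a numerical method is therefore that its answer be correct for a
nearby polynomial. We obtain this from a quantitative form of irreducibility. Let
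$\|p\|_1$ and $\|p\|_2$ denote the $\ell^1$-norm and the $\ell^2$-norm of the
coefficient vector of $p$. We return to the setting of Theorem \ref{main} and put
$s:=\dim V_1=4\Delta\mu$.

\begin{theorem}\label{stable}
There is an absolute constant $c$ with the following property. Let $f\in\rx$ with
$\deg f\le e$ and $\|f\|_1\le1$. Let $0<\eta\le\frac12$ and $\ep:=\eta^{s^c}$.
Suppose that $f+\eta(1+P)$ is not everywhere positive on $\R^n$. Then there is a
linear form $L$ on $W_1$ with $L(I_1)=0$ such that
$$|L(p)|\le\|p\|_1,\qquad L(v^2)\ge\ep\|v\|_2^2,\qquad L(-fv^2)\ge\ep\|v\|_2^2$$
for all $p\in W_1$ and $v\in V_1$.
\end{theorem}

\begin{proof}
All implied constants in this proof are absolute. Note that
$n,e,\Delta,\mu\le s$.

\emph{Step 1: The nodes.} Put $\tau:=(\eta/(20n))^2$, $q:=6\Delta\mu$ and
$t_l:=l\tau/(q+1)$ for $l=1,\dots,q+1$. Let $x_l$ be a global minimizer of
$\Phi(t_l,\cdot)$. Choose $x_0$ with $f(x_0)\le-\eta(1+P(x_0))$. Lemma
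\ref{estimate} gives $\Phi(t_l,x_0)\le-\frac34\eta$, and then
\begin{equation}\label{negative}
f(x_l)\le\Phi(t_l,x_l)+\eta/4\le-\eta/2.
\end{equation}
Let $0<t\le1$, and let $z\in\C^n$ be a common zero of the $F_i(t,\cdot)$ with
$R:=\max_i|z_i|\ge1$. Then $t^2R^e\le eR^{e-1}+2R$. Hence every common zero $z$
satisfies
\begin{equation}\label{size}
\max_i|z_i|\le(e+2)/t^2.
\end{equation}

\emph{Step 2: The branch at infinity converges.} Put $\rho:=1/(4(e+2))$. For
complex arguments with $|S|<\rho$ and all $|Y_i-1|<\frac12$, the right hand side
of \eqref{hensel} is within $\frac34$ of $1$. Its principal $e$-th root is within
$1-4^{-1/5}<\frac14$ of $1$. So \eqref{hensel} follows from the fixed point
equation of a holomorphic map that sends this polydisc into the concentric one of
radius $\frac14$. The iterates starting at $(1,\dots,1)$ converge by the
Earle--Hamilton theorem \cite{eh}, and the limit is holomorphic in $S$ by
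Vitali's theorem. By uniqueness in Hensel's lemma, the series $Y_i$ thus converge
for $|S|<\rho$, and $|Y_i-1|\le\frac12$ there.

\emph{Step 3: Each element of $V_1$ is large on some circle.} Let $v\in V_1$ have
coefficients $c_1,\dots,c_s$ with $\max_j|c_j|=1$. Substituting \eqref{branch}
gives
$$\tilde v(S)=\sum_{j=1}^sc_jS^{a_j}u_j(S),\qquad
2^{-\delta}\le|u_j(S)|\le2^\delta\quad\text{for }|S|<\rho.$$
The integers $a_j$ are distinct by Proposition \ref{irreducible}. They are
negative because every monomial of $V_1$ is divisible by $T^{2\Delta}$.

Put $\kappa:=\log(2s4^\delta)$. The convex piecewise affine function
$\xi\mapsto\max_j(\log|c_j|+a_j\xi)$ has fewer than $s$ breakpoints. It is
therefore affine on some subinterval of $[\log\rho-2s\kappa,\log\rho]$ of length
$2\kappa$. Let $\log r$ be the midpoint of this subinterval. As the slopes are
distinct integers, the largest of the numbers $|c_j|r^{a_j}$ exceeds each of the
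others by a factor of at least $2s4^\delta$. It is also at least $1$. Hence
$$|\tilde v(S)|\ge2^{-\delta-1}\qquad\text{for }|S|=r.$$
The number $t':=r^{-\mu}$ satisfies $1\le t'\le\exp(s^{O(1)})$.

\emph{Step 4: Passage to the branch of minimizers.} Let $Q\in\R(T)$ be the norm
of $v\in K$. Since $v\in\LL(6\Delta D_\infty)$, it is a polynomial of degree at
most $q$. The substitutions $S\mapsto\zeta S$ with $\zeta^\mu=1$ give all $\mu$
conjugates of \eqref{branch}. Thus
$$|Q(t')|=\prod_{\zeta^\mu=1}|\tilde v(\zeta r)|\ge2^{-(\delta+1)\mu}.$$
By Lagrange interpolation,
$$|Q(t')|\le(q+1)\left(\frac{t'(q+1)}\tau\right)^q\max_l|Q(t_l)|.$$
So $|Q(t_l)|\ge\eta^{s^{O(1)}}$ for some $l$.

By Lemma \ref{division} and Proposition \ref{irreducible}, the algebra
$\R[T^{\pm1},\x]/(F_1,\dots,F_n)$ is free of rank $\mu$ over $\R[T^{\pm1}]$.
Therefore $Q(t_l)$ is the product of the values $v(t_l,z)$ over the $\mu$ complex
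zeros $z$ of the $F_i(t_l,\cdot)$, counted with multiplicity. One of these zeros
is $x_l$. By \eqref{size}, every factor has absolute value at most
$\eta^{-s^{O(1)}}$. It follows that $|v(t_l,x_l)|\ge\eta^{s^{O(1)}}$.

\emph{Step 5: The functional.} The form $L_0(p):=\sum_lp(t_l,x_l)$ vanishes on
$I_1$. By Step 4 and \eqref{negative}, both $L_0(v^2)$ and $L_0(-fv^2)$ are at
least $\eta^{s^{O(1)}}\|v\|_2^2$ for all $v\in V_1$. By \eqref{size}, we have
$|L_0(p)|\le\eta^{-s^{O(1)}}\|p\|_1$ on $W_1$. A suitable positive multiple of
$L_0$ has the required properties.
\end{proof}

\begin{corollary}\label{approx}
Let $f\in\rx$ with $\deg f\le e$ and $\|f\|_1\le1$, and let $0<\eta\le\frac12$.
Let $\sigma_0,\sigma_1\in\Sigma V_1^2$ have positive semidefinite Gram matrices in
the monomial basis whose traces add up to $1$. If
$$\|\sigma_1f-\sigma_0-p\|_1<\eta^{s^c}\qquad\text{for some }p\in I_1,$$
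then $f+\eta(1+P)>0$ on $\R^n$.
\end{corollary}

\begin{proof}
Otherwise the form $L$ of Theorem \ref{stable} would satisfy
$L(\sigma_1f-\sigma_0-p)\le-\eta^{s^c}$.
\end{proof}

So the Gram matrices can be sought in a compact set, and
$s^{O(1)}\log(1/\eta)$ correct digits suffice for a backward error $\eta$. This
holds uniformly in $f$ and involves no condition number.

\section{A fixed denominator and arbitrary constraints}\label{linearsection}

In Theorem \ref{main}, the unknowns $a$ and $\sigma_1$ are multiplied with each
other. We now remove this product by fixing the denominator. The price is an
error term that vanishes as $T\to0$. We use the general setting of Section
\ref{curvesection} and put
$$M:=2\delta+e+3,\qquad J:=\det(\partial_jF_i)_{i,j}\in\R[T,\x].$$
The number $M$ is even. We have $J\ne0$ in $K$ by the Jacobian criterion, since
$K/\R(T)$ is separable.

\subsection{The Jacobian as a denominator}

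Let $A$ be the integral closure of $\R[T]$ in $K$, and put
$A_k:=\LL(kD_\infty)$. Then $A$ is the union of the $A_k$. Part (c) of the next
lemma is the classical fact that the Jacobian lies in the conductor, together
with a degree bound.

\begin{lemma}\label{closure}
\begin{enumerate}[(a)]
\item There are $b_1,\dots,b_\mu\in A_{\nu\delta}$ such that each $A_k$ is spanned
by those elements $T^lb_j$ $(l\ge0)$ that it contains.
\item If $k\ge\nu\delta$ and $w\in A_{2k}$, then
$w+C\sum_{i=0}^kT^{2i}\in\Sigma A_k^2$ for some $C>0$.
\item If $w\in A_k$, then $T^{\nu\delta}Jw$ is represented by a polynomial of
degree at most $\delta$ in $\x$ and at most $\nu n+\nu\delta+k$ in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For reduced $\x^\alpha$, the elements $T^{\nu|\alpha|}\x^\alpha$ lie in
$A_{\nu\delta}$ by Lemma \ref{poles}. Their orders at $\p_\infty$ represent all
classes modulo $\mu$. For each class, choose $b_j\in A\setminus\{0\}$ with the
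least pole order in that class. The leading term at $\p_\infty$ of any nonzero
$w\in A_k$ can be cancelled by a real multiple of some $T^lb_j\in A_k$. Repeating
this ends with $0$, because an element of $A$ vanishing at $\p_\infty$ is zero.

(b) By (a), $A_{2k}=\sum_{i=0}^kT^iA_k$. So the map $A_k^{k+1}\to A_{2k}$,
$(w_i)\mapsto\sum_iw_i^2$, is a submersion at $(1,T,\dots,T^k)$. Its image
contains a neighbourhood of $\sum_iT^{2i}$.

(c) Take new variables $\bar Z$ and write
$F_i(T,\x)-F_i(T,\bar Z)=\sum_jH_{ij}(X_j-Z_j)$. Here the $H_{ij}$ can be chosen
of degree at most $e-1$ in $(\x,\bar Z)$ and at most $\nu$ in $T$. Expand the
Bezoutian as
$$H(\x,\bar Z):=\det(H_{ij})=\sum_{|\beta|\le\delta}H_\beta(T,\x)\bar Z^\beta.$$
Let $x\in K^n$ be the class of $\x$. Let $\iota$ run over the $\R(T)$-embeddings
of $K$ into a normal closure. If $\iota$ is not the inclusion, then
$\iota x\ne x$, and hence $H(x,\iota x)=0$. Also $H(x,x)=J$. Therefore
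$$T^{\nu\delta}Jw=T^{\nu\delta}\sum_\iota H(x,\iota x)\,\iota w
=\sum_\beta H_\beta(T,x)\Tr_{K/\R(T)}(T^{\nu\delta}x^\beta w).$$
Since $T^{\nu\delta}x^\beta w\in A_{\nu\delta+k}$, its trace is a polynomial of
degree at most $\nu\delta+k$.
\end{proof}

\begin{proposition}\label{jacobian}
Let $g\in\R[T^{\pm1},\x]$ with $\deg_\x g\le e+1$ involve only powers $T^j$ with
$-N\le j\le2$. Suppose that $g>0$ on $(0,t_0)\times\R^n$ for some $t_0>0$. Then
there are $c\in\R[T]$ of degree at most $\nu M$, sums of squares
$\sigma_0,\sigma_1$ and polynomials $p_i$ in $\R[T,\x]$ such that
\begin{equation}\label{jacid}
T^{2\nu M}J^2(g+Tc)=\sigma_0+T\sigma_1+\sum_{i=1}^np_iF_i,
\end{equation}
where all summands have degree at most $M$ in $\x$ and at most $4\nu M$ in $T$.
\end{proposition}

\begin{proof}
Put $b:=\nu(e+3)$, an even number. By Lemma \ref{poles}, the element $g':=T^bg$
lies in $TA\cap A_{b+2}$.

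We first claim that $g'\in\Sigma O^2+T\Sigma O^2$ in the completed valuation ring
$O$ of each place in the support of $D_0$. Write $g'=T(y^2-z^2)$ with
$y:=(g'/T+1)/2$ and $z:=(g'/T-1)/2$ in $O$. If $O\cong\C[[\pi]]$, then $-z^2$ is
a square and we are done. Otherwise $O\cong\R[[\pi]]$, and we can choose $\pi$
such that either $T=\pi^r$, or $T=-\pi^r$ with $r$ even. In the second case,
$g'=Ty^2+(\pi^{r/2}z)^2$.

It remains to treat $T=\pi^r$. Every ordering of $\R((\pi))$ with $T>0$ satisfies
$T<t_0$, so it makes $g$ positive by Tarski's transfer principle. Write
$g'=\pi^lu$ with a unit $u$ and $l\ge r$. The ordering with $\pi>0$ shows that
$u$ has positive residue, so $u$ is a square. If $l$ is even, $g'$ is a square.
If $l$ is odd, the ordering with $\pi<0$ shows that $r$ is odd, and then
$g'=T\pi^{l-r}u$ is $T$ times a square. This proves the claim.

The ring $A/T^{b+1}A$ is the product of the rings $O/T^{b+1}O$. By Lemma
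\ref{closure}(a), each of its elements has a representative in $A_k$, where
$k:=\nu\delta+b$. Hence
$$g'=\tau_0+T\tau_1+T^{b+1}w\qquad\text{with }\tau_0,\tau_1\in\Sigma A_k^2
\text{ and }w\in A_{2k-b}.$$
Here $2k-b=\nu M$. Lemma \ref{closure}(b) gives $c\in\R[T]$ of degree at most
$\nu M$ with $w+c\in\Sigma A_{k-b/2}^2$. Then
$$T^b(g+Tc)=\tau_0+T\bigl(\tau_1+T^b(w+c)\bigr)\in\Sigma A_k^2+T\Sigma A_k^2.$$

Multiply this by $(T^{\nu\delta}J)^2$ and use Lemma \ref{closure}(c). We get
$$T^{\nu M}J^2(g+Tc)=\sigma_0'+T\sigma_1'\qquad\text{in }K,$$
where $\sigma_0'$ and $\sigma_1'$ are sums of squares of polynomials. All terms
have degree at most $M$ in $\x$ and at most $2\nu(M+n)+1\le3\nu M$ in $T$. Apply
Lemma \ref{division} to the difference of the two sides. This multiplies the
identity by the square $T^{\nu M}$, and the remainder is zero.
\end{proof}

\subsection{Optimization over an arbitrary real algebraic set}

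Let $f,h\in\rx$ have degree at most $e$, with $h\ge0$ on $\R^n$. Let
$\Omega:=\{x\in\R^n\mid h(x)=0\}$, which may be singular, unbounded or empty. Put
$N:=0$ if $h=0$, and $N:=2\mu M$ otherwise. Let
$$G:=f+T^{-N}h,\qquad\Psi:=G+\tfrac12T^2P.$$

\begin{lemma}\label{penalty}
If $f\ge a$ on $\Omega$, then $\Psi-a+T>0$ on $(0,t_0)\times\R^n$ for some
$t_0>0$.
\end{lemma}

\begin{proof}
This is clear if $h=0$. Otherwise take a new variable $Z$ and put
$$\Theta:=f+Z^{-1}h+\tfrac12T^2P,\qquad
\psi(t,z):=\min_{x\in\R^n}\Theta(t,z,x)\quad(t,z>0).$$
For fixed $t$, the function $f+\frac12t^2P$ is coercive. Hence $\psi(t,\cdot)$ is
continuous and $\lim_{z\to0}\psi(t,z)\in[a,\infty]$.

Modulo the $\partial_i\Theta$, we have
$X_i^e\equiv-2T^{-2}\partial_i(f+Z^{-1}h)$, and the right hand side has lower
degree in $\x$. So for reduced $\x^\alpha$, the product $\Theta\x^\alpha$ is
congruent to a combination of reduced monomials. Its coefficients lie in
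$\R[T^{\pm1},Z^{-1}]$ and have exponents of $T$ between $-2(\delta+e+1)$ and $2$.
Evaluating at a minimizer shows that $\psi(t,z)$ is an eigenvalue of the resulting
$\mu\times\mu$ matrix at $(t,z)$. Multiply the characteristic polynomial of this
matrix by a suitable monomial in $T$ and $Z$. We obtain $\chi\in\R[T,Z,Y]$, not
divisible by $Z$, with
$$\chi(t,z,\psi(t,z))=0,\qquad\deg_Y\chi=\mu,\qquad
\deg_T\chi\le2\mu(\delta+e+2).$$
Choose $\theta\in(0,1)$ with $\chi_0(T):=\chi(T,0,a-\theta T)\ne0$. Then
$\deg\chi_0\le\mu(2\delta+2e+5)<N$.

If the lemma fails, then $\psi(t,t^N)\le a-t$ along a sequence $t\to0$. For each
such $t$, the intermediate value theorem gives $z\in(0,t^N]$ with
$\psi(t,z)=a-\theta t$. From $\chi(t,z,a-\theta t)=0$ we get $\chi_0(t)=O(t^N)$
along this sequence. This is impossible for a nonzero polynomial of degree less
than $N$.
\end{proof}

\begin{theorem}\label{linear}
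For every $a\in\R$, the following are equivalent.
\begin{enumerate}[(i)]
\item $f\ge a$ on $\Omega$.
\item There is an identity \eqref{jacid} with $g=\Psi-a$, subject to the degree
bounds of Proposition \ref{jacobian}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Lemma \ref{penalty}, Proposition \ref{jacobian} applies to
$\Psi-a+T$. Replacing $c$ by $c+1$ gives (ii).

Assume (ii). Let $x_t$ be a global minimizer of $\Phi(t,\cdot)$. Since $J$ is
invertible in $K$, we have $J(t,x_t)\ne0$ for all small $t>0$. For $x\in\Omega$,
identity \eqref{jacid} and Lemma \ref{estimate} give
$$a-tc(t)\le\Psi(t,x_t)\le\Phi(t,x_t)+5n\sqrt t\le\Phi(t,x)+5n\sqrt t.$$
As $t\to0$, the left hand side tends to $a$ and the right hand side to $f(x)$.
\end{proof}

Condition (ii) is affine in $a$, $c$, the $p_i$ and the Gram matrices. Maximizing
$a$ is therefore one SDP, of size $e^{O(n)}$. In the unconstrained case $h=0$, we
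have $\nu=2$ and the total degree is at most $9M=O(ne)$. In general, only the
degree in the single variable $T$ is large, and a few more variables bring it
down.

\begin{corollary}\label{pop}
Consider the infimum of a polynomial on a subset of $\R^n$ defined by $m$
polynomial equations and weak or strict inequalities, all polynomials being of
degree at most $d\ge1$. This infimum, an element of $\R\cup\{\pm\infty\}$, is the
optimal value of one explicit sums of squares program of degree $O((n+m)d)$ in
$O(n+m)$ variables. The optimal value of the program is attained whenever it is
finite.
\end{corollary}

\begin{proof}
Replace each inequality $g\ge0$ by $g-Y^2=0$, and each inequality $g>0$ by
$1-gY^2=0$, with a new variable $Y$ each time. Let $h$ be the sum of the squares
of all equations. Write $n$ again for the number of variables, and take
$e:=2d+5$. Theorem \ref{linear} gives a program with the correct value, attained
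if finite.

It remains to lower the degree in $T$. We have $M\le e^{n+1}$, and hence
$4\nu M\le12\mu M^2<e^{r+1}$ for $r:=3n+3$. Introduce variables
$T_0=T,T_1,\dots,T_r$ and the equations $T_{j+1}-T_j^e=0$ for $j<r$. Every power
of $T$ occurring in \eqref{jacid} equals a monomial in the $T_j$ with exponents
less than $e$. Rewrite in this way the left hand side, the $p_i$, the $F_i$ and
the polynomials being squared. All terms then have total degree $O(ne)$.

The difference of the two sides vanishes under $T_j\mapsto T^{e^j}$. It is
therefore reduced to zero by the replacements $T_j^e\mapsto T_{j+1}$ $(j<r)$,
which lower the degree. So it is a combination of the new equations in degree
$O(ne)$. Conversely, any such identity gives back one of the form \eqref{jacid},
and the proof of (ii)$\implies$(i) in Theorem \ref{linear} uses no degree bound.
\end{proof}

\begin{remark}
The program is feasible exactly when the objective is bounded below on the
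feasible set. It is unbounded exactly when that set is empty. Adding the
constraint that the objective equal its infimum, a second program decides whether
the infimum is attained, a question raised in \cite[Section 7]{nds}. These are
statements about exact solutions. Theorem \ref{stable} does not cover this linear
program, and we do not claim strong duality for it. For floating point
computations, \eqref{gevp} is the appropriate formulation.
\end{remark}

\section{Conclusions}\label{conclusion}

On a suitable irreducible curve, Artin's identity still characterizes global
nonnegativity, and its degree drops to $O(nd)$. This answers the three problems of
\cite{sch} on the theoretical side. Polynomials unbounded below are recognized.
One relaxation of known, singly exponential size is exact. Rounding errors
correspond to controlled changes of the polynomial.

We have not optimized the constants and report no numerical experiments. The
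matrices are large even for small $n$, and the precision in Corollary
\ref{approx} is far beyond standard floating point arithmetic. Our identities
hold modulo the $F_i$, so they do not bound the degrees in \eqref{artin} itself.

\begin{openproblem}
Does every nonnegative polynomial of degree $d$ in $n$ variables satisfy
\eqref{artin} in $\rx$ with degrees bounded by a polynomial in $n$ and $d$?
\end{openproblem}

\end{document}
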